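\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\numberwithin{thm}{section}
\numberwithin{prop}{section}
\numberwithin{lem}{section}
\numberwithin{cor}{section}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{rem}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}
\title[The $3$-cyclic orbifold of the Virasoro vertex algebra]{The $3$-cyclic
orbifold of the Virasoro vertex algebra and correlation functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Milas, Penn and Sadowski determined the type of the orbifold
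$(\V_c^{\otimes 3})^{\ZZ_3}$ for every central charge $c\neq 0$. It is
$(2,4,5,6^3,7,8^3,9^3,10^2)$, except for three values of $c$ at which a generator
of weight $11$ has to be added. We give a short proof of this theorem, based on the
behavior of correlation functions at infinity, in which every step can be checked by
hand. The proof also settles the case $c=0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\V_c$ be the universal Virasoro vertex operator algebra of central charge $c$.
The group $\ZZ_3$ acts on $\V_c^{\otimes 3}$ by rotating the factors, and its fixed
points form the \emph{cyclic orbifold} $A=(\V_c^{\otimes 3})^{\ZZ_3}$. By the
\emph{type} of $A$ we mean the list of weights of a minimal strong generating set.
The main theorem of Milas, Penn and Sadowski \cite[Theorem 6.1]{MPS} says that for
$c\neq 0$ the type is $(2,4,5,6^3,7,8^3,9^3,10^2)$, with one more generator, of weight
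$11$, exactly when
\begin{equation}\label{special}
c=-\frac{9}{16}\qquad\text{or}\qquad c=\frac{9}{352}\left(3661\pm\sqrt{12376489}\right).
\end{equation}

The proof in \cite{MPS} uses the method of decoupling relations; see also
\cite{AL,MPSh,MPS2}. It starts from infinite families of quadratic and cubic
generators and removes them by means of two-parameter families of relations and several
$7\times 7$ determinants. The weights $10$ to $14$ need further relations, which are
not written out there. We know of no other proof. Riesen \cite{R} has recently proved
strong finite generation for finite group orbifolds of simple vertex algebras in great
generality, but his theorem does not give the type.

In this paper we work with the linear forms on $A$ that vanish on all derivatives and
normally ordered products. Such a form is determined by a single three-point function.
Its higher correlation functions stay bounded when an invariant pair of fields is moved
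to infinity, and this prescribes the first Taylor coefficients of a Laurent polynomial
in one variable. All the relations we need are instances of this observation (Lemma
\ref{cluster}). The weights $\geq 14$ are disposed of in a few lines, and the weights
$11$, $12$ and $13$ come down to four scalar relations. We obtain the exact number of
generators in each weight, for every $c$ including $c=0$.

Several ingredients are borrowed. The eigenbasis of Section 2 and the reduction to
quadratic and cubic generators, which we reprove, are as in \cite{MPSh,MPS}. The
description of linear forms by correlation functions is classical \cite{FHL,F}, and was
applied to finiteness questions by Gaberdiel and Neitzke \cite{GN}. Calculations in an
orbifold modulo normally ordered products appear in \cite{Miy,GS}. Closest to our
method is \cite{R}, where translating an invariant subset of the fields in an
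$n$-point function leads to degree bounds. No result of \cite{MPS} or \cite{R} is used
below.

Section 2 introduces the linear forms and their three-point functions. In Section 3 we
prove the basic lemma and show that there are no generators of weight $\geq 14$
(Corollary \ref{bound}). Section 4 treats the weights $11$, $12$ and $13$. In Section 5
we show that the conditions found are also sufficient, and deduce the main result,
Theorem \ref{main}. There we also show that the generators can be taken primary for all
but finitely many $c$.

\section{Correlation functions of $\V_c^{\otimes 3}$}

Let $V=\V_c^{\otimes 3}$, and write $a(z)=\sum_n a_{(n)}z^{-n-1}$ for the field of
$a\in V$. If $\omega_1,\omega_2,\omega_3$ are the conformal vectors of the factors and
$\eta=e^{2\pi i/3}$, we put
\[
L=\omega_1+\omega_2+\omega_3,\quad X=\omega_1+\eta^2\omega_2+\eta\omega_3,\quad
Y=\omega_1+\eta\omega_2+\eta^2\omega_3,\quad \kappa=\tfrac{3c}{2}.
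\]
We write $L_n=L_{(n+1)}$, similarly $X_n$ and $Y_n$, and $\partial=L_{-1}$. The vectors
$X$ and $Y$ are primary of weight $2$, and a generator of $\ZZ_3$ multiplies them by
$\eta$ and $\eta^2$. The transposition $\theta$ of the last two factors preserves $A$
and exchanges $X$ and $Y$. We have
\begin{equation}\label{ope}
\begin{aligned}
X(z)X(w)&\sim\frac{2Y(w)}{(z-w)^2}+\frac{\partial Y(w)}{z-w},\\
X(z)Y(w)&\sim\frac{\kappa}{(z-w)^4}+\frac{2L(w)}{(z-w)^2}+\frac{\partial L(w)}{z-w},
\end{aligned}
\end{equation}
together with their images under $\theta$. In particular, with $u=X_{-2}X$,
\begin{equation}\label{xx}
X(x)X(-x)\vac=e^{-x\partial}X(2x)X=\frac{Y}{2x^2}+\Big(u-\frac14\partial^2Y\Big)+O(x^2).
\end{equation}

Let $A_+=\bigoplus_{N>0}A_N$, and let $C_1$ be the span of all $\partial a$ and
$a_{(-k)}b$ with $a,b\in A_+$ and $k\geq 1$. We use the standard fact that a graded
subspace of $A_+$ strongly generates $A$ if and only if it maps onto $A_+/C_1$
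\cite{Li1,Li2}. Since $A_1=0$, $A_2=\CC L$ and $A_3=\CC\partial L$, the only generator of
weight $\leq 3$ is $L$. From now on $N\geq 4$.

Let $M=\sum_{n\geq 1}L_{-n}A$, so that $M_N\subset C_1$. Denote by $E_N$ the space of
linear forms on $A_N$ that vanish on $M_N$, and by $Z_N\subset E_N$ the space of those
that vanish on $C_1\cap A_N$. Thus \emph{a minimal strong generating set has exactly
$\dim Z_N$ elements of weight $N$}. For $\ep=\pm1$ we define $E_N^\ep\subset E_N$ and
$Z_N^\ep\subset Z_N$ by the condition $\phi\circ\theta=\ep(-1)^N\phi$. Then
$Z_N=Z_N^+\oplus Z_N^-$.

Extend $\phi\in E_N$ to $V$ by zero on the other weight spaces and
$\ZZ_3$-eigenspaces, and set
\[
\langle a_1(z_1)\cdots a_n(z_n)\rangle=\phi\big(a_1(z_1)\cdots a_n(z_n)\vac\big).
\]
By rationality, commutativity and associativity \cite{FHL}, this is a rational function
with poles only at $z_i=z_j$, it does not depend on the order of the fields, and its
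expansion at $z_i=z_j$ is obtained by replacing $a_i(z_i)a_j(z_j)$ with
$(a_i(z_i-z_j)a_j)(z_j)$. It is homogeneous of degree $N-\sum\wt a_i$, and it is
translation invariant because $\phi\circ\partial=0$. The function with $i$ fields $X$
and $j$ fields $Y$ will be called the \emph{$(i,j)$-function} of $\phi$.

\begin{lem}\label{pbw}
{\rm (a)} A form in $Z_N$ is determined by its $(1,1)$-, $(3,0)$- and $(0,3)$-functions.

{\rm (b)} Let $i\equiv j\pmod 3$. Let $\Pi$ be a translation invariant homogeneous
polynomial of degree $N-2i-2j$, symmetric in $z_1,\dots,z_i$ and in $w_1,\dots,w_j$.
Then some form in $E_N$ has $(i,j)$-function $\Pi$, while its other $(i',j')$-functions
with $i'+j'\leq i+j$ vanish.
\end{lem}

\begin{proof}
Filter $V$ by the length of PBW monomials in $L_{-n},X_{-n},Y_{-n}$, $n\geq 2$. The
associated graded algebra is a polynomial ring, with product induced by $a_{(-1)}b$.
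Every invariant monomial is a product of monomials of the shapes $L$, $XY$, $XXX$ and
$YYY$. By induction on the length, those of the last three shapes span $A_N$ modulo
$C_1$. This proves (a).

The associated graded space of $A/\sum_{n\geq2}L_{-n}A$ is the ring $R$ of invariant
polynomials in the $X_{-n},Y_{-n}$. On it $\partial$ induces a derivation that kills
only the constants. Hence
\begin{equation}\label{gr}
{\rm gr}(A/M)=R/\partial R .
\end{equation}
The coefficients of $\Pi$ define a linear form on the part of $R/\partial R$ of weight
$N$ and bidegree $(i,j)$. Regard it as a form on the filtered piece of length
$\leq i+j$ of $A_N/M_N$, and extend it arbitrarily. This proves (b).
\end{proof}

\subsection{Three-point functions}
For $\phi\in E_N^\ep$ write
\[
\langle X(z)Y(w)\rangle=\alpha(z-w)^{N-4},\qquad
G(z_1,z_2,z_3)=\langle X(z_1)X(z_2)X(z_3)\rangle .
\]
Applying $\theta$ gives $\alpha=\ep\alpha$ and
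$\langle Y(z_1)Y(z_2)Y(z_3)\rangle=\ep G(-z_1,-z_2,-z_3)$. By \eqref{ope},
$G\prod_{i<j}(z_i-z_j)^2$ is a symmetric translation invariant polynomial of degree $N$.
The ring of such polynomials is freely generated by a quadratic and a cubic, which at
the point $(0,h+x,h-x)$ we may take to be
\[
s=3x^2+h^2,\qquad t=9hx^2-h^3 .
\]
Therefore
\begin{equation}\label{G}
G(0,h+x,h-x)=\frac{\sum_{2i+3j=N}g_j\,s^it^j}{4x^2(h^2-x^2)^2},\qquad g_j\in\CC .
\end{equation}
Define $\nu$ by $\langle X(z)u(0)\rangle=\nu z^{N-6}$. Putting $h=-1$ in \eqref{G} and
comparing with \eqref{xx}, we get
\begin{equation}\label{alphanu}
2\alpha=\sum g_j,\qquad 4\nu=(N-4)(N-5)\alpha+\sum(2+3i-9j)g_j .
\end{equation}

Let $\G_N^+$ be the space of all functions \eqref{G}, and let $\G_N^-$ be the subspace
where $\sum g_j=0$. As $s^3-t^2=27x^2(h^2-x^2)^2$, the elements of $\G_N^-$ are the
polynomials in $s,t$ of degree $N-6$ in $h,x$. By Lemma \ref{pbw} (with
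$(i,j)=(1,1)$ and $(3,0)$ in part (b)),
\begin{equation}\label{maps}
\phi\mapsto G\ \text{ maps $E_N^\ep$ onto $\G_N^\ep$ and is injective on $Z_N^\ep$.}
\end{equation}
Our task is to find the image of $Z_N^\ep$. We put
\[
\gamma(h)=G(0,h+1,h-1).
\]
For any function of $h$, a subscript $k$ denotes the coefficient of $h^k$ in its Taylor
series at $h=0$. Note that $\gamma_k=0$ unless $k\equiv N\pmod 2$.

\section{Generators of high weight}

Let $\phi\in E_N^\ep$, let $v$ be one of the vectors $Y$ and $u$, and let $r=\wt v$.
Consider
\[
F(h,x,y)=\langle X(h+x)X(h-x)Y(y)v(-y)\rangle .
\]
This function is even in $x$, and its poles lie on $x=0$, $y=0$ and $h=\pm x\pm y$.
We name the first two singular parts:
\[
F(h,x,1)=\frac{B(h)}{2x^2}+O(1),\qquad F(h,1,y)=\sum_{j=1}^r\frac{S^{(j)}(h)}{y^j}+O(1).
\]
By \eqref{xx}, $B(h)=\langle Y(h)Y(1)v(-1)\rangle$.

Now put $x=y+p$ and let $y\to\infty$. The four fields separate into two invariant
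pairs, and $F$ has the expansion $\phi(a(2y)b)$, where $a=X(h+p)Y$ and $b=X(h-p)v$.
Write $a=a^0\vac+a^+$ and $b=b^0\vac+b^+$, where $a^0,b^0$ are scalars and $a^+,b^+$
have coefficients in $A_+$. Then
\begin{equation}\label{infinity}
F(h,y+p,y)=K(h,p)+D(h,p,y)+O(1/y),
\end{equation}
where
\[
K=a^0\phi(b)+b^0\phi(a),\qquad D=\sum_{m\geq0}(2y)^m\,\phi\big(a^+_{(-m-1)}b^+\big).
\]
The point is that \emph{$D=0$ when $\phi\in Z_N$}. We set $\lambda(h)=K(h,1)$.

\begin{lem}\label{cluster}
Assume that $D$ is a polynomial in $h,p,y$. Let $k\geq0$ and $d=N-6-r-k\geq 0$. Then
$F_k(x,y)=y^df(x^2/y^2)$ with
\begin{equation}\label{laurent}
f(\zeta)=\frac{B_k}{2\zeta}+q(\zeta)+\sum_{j\equiv d\ (2)}S^{(j)}_k\,\zeta^{(d+j)/2},
\end{equation}
where $q$ is a polynomial of degree $\leq d/2$. We have $D_k=0$ if and only if
\begin{equation}\label{master}
\frac{(-1)^i}{2}B_k+\sum_{j\equiv d\ (2)}\binom{(d+j)/2}{i}S^{(j)}_k
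=\delta_{i,d}\,\frac{\lambda_k}{2^d}\qquad\text{for }\ \frac d2<i\leq d
\end{equation}
and $q$ equals a certain polynomial determined by $B_k$, the $S_k^{(j)}$ and $\lambda_k$.
\end{lem}

\begin{proof}
The function $F_k$ is homogeneous of degree $d$ and even in $x$, with poles only on
$x=0$, $y=0$ and $x=\pm y$. So $f$ is rational, with poles only at $0$, $\infty$ and $1$.
For fixed $p\neq0$, the left side of \eqref{infinity} times a power of $y$ is
holomorphic in $(h,1/y)$ near the origin, so we may take the coefficient of $h^k$.
By homogeneity this gives
\[
f\big((1+p)^2\big)=\lambda_kp^d+D_k(p,1)+O(p^{d+1})\qquad (p\to0),
\]
where $D_k(p,y)$ is a homogeneous polynomial of degree $d$. Thus $f$ is regular at $1$,
and \eqref{laurent} follows. Moreover, $D_k=0$ if and only if
\[
f(\zeta)=2^{-d}\lambda_k(\zeta-1)^d+O\big((\zeta-1)^{d+1}\big).
\]
Compare the coefficients of $(\zeta-1)^i$. The equations with $i\leq d/2$ have a unique
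solution $q$. Those with $d/2<i\leq d$ do not involve $q$, and they are \eqref{master}.
\end{proof}

We first take $v=Y$. Let $\beta(h)=(1+h)^{N-4}(1-h)^{-4}$, and note that all $\beta_k$
are positive.

\begin{prop}\label{four}
For $\phi\in Z_N^\ep$ the following hold whenever the subscripts are nonnegative:
\begin{align}
(1+\ep)\gamma_{N-10}&=\kappa\alpha\beta_{N-10},\label{d2}\\
4\gamma_{N-12}&=\kappa\alpha\beta_{N-12},\label{d4}\\
\gamma_k&=\kappa\alpha\beta_k=0\qquad(k=N-14,N-16,\dots).\label{d6}
\end{align}
\end{prop}

\begin{proof}
For $v=Y$ we have $B=\ep\gamma$, $S^{(2)}=\gamma/2$, $S^{(1)}=0$ and
$\lambda(h)=\kappa\alpha\big(\beta(h)+(-1)^N\beta(-h)\big)$. For even $d=N-8-k$,
equation \eqref{master} therefore reads
\[
\left((-1)^i\ep+\binom{d/2+1}{i}\right)\gamma_k=\delta_{i,d}\,2^{2-d}\kappa\alpha\beta_k .
\]
Take $i=2$ if $d=2$, and take $i=d-1$ and $i=d$ if $d\geq 4$.
\end{proof}

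\begin{cor}\label{bound}
For every $c$ we have $Z_N^-=0$ if $N\geq 13$, and $Z_N^+=0$ if $N\geq14$.
\end{cor}

\begin{proof}
At $x=1$ the monomial $s^it^j$ vanishes to order exactly $j$ in $h$. If $\ep=-1$, then
$\alpha=0$, so $\gamma=O(h^{N-10})$ by Proposition \ref{four}. Hence $t^{N-10}$ divides
the polynomial $G$ of degree $N-6$. If $G\neq0$, then $3(N-10)\leq N-6$, that is,
$N\leq12$.

If $\ep=1$ and $N\geq14$, then $\kappa\alpha=0$ by \eqref{d6}, so $\gamma=O(h^{N-8})$.
Hence $t^{N-8}$ divides the numerator of \eqref{G}, whose degree is $N<3(N-8)$.
Thus $G=0$.
\end{proof}

\section{Generators of weight $11$, $12$ and $13$}

Five pairs $(N,\ep)$ with $N\geq11$ remain. In each of them Proposition \ref{four}
leaves at most one nonzero $G$, up to a scalar. For $\ep=-1$ the preceding proof gives
$G=st$ if $N=11$ and $G=t^2$ if $N=12$. For $\ep=1$, equations \eqref{d2} and \eqref{d4}
express the $g_j$ with $j\leq N-10$ as multiples of $\kappa\alpha$. At most one other
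$g_j$ occurs, and it is given by $\sum g_j=2\alpha$. So $G\neq0$ implies $\alpha\neq0$,
and we normalize $\alpha=1$.

To write down these candidates we use $4(1-h^2)^2\gamma=\sum g_js^it^j$ at $x=1$, and
the following expansions modulo $h^5$:
\[
\begin{array}{lll}
N=11: & \beta_1=11, & s^4t=729h+891h^3,\quad st^3=3^7h^3;\\[2pt]
N=12: & \beta_0=1,\ \beta_2=70, & s^6=729+1458h^2+1215h^4,\\[2pt]
      &                         & s^3t^2=3^7h^2+1701h^4,\quad t^4=3^8h^4;\\[2pt]
N=13: & \beta_1=13,\ \beta_3=338, & s^5t=3^7h+3402h^3,\quad s^2t^3=3^8h^3.
\end{array}
\]
With $\nu$ taken from \eqref{alphanu}, the result is
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|l|l|l}
(N,\ep)& G & \gamma \bmod h^5 & \nu\\ \hline
(11,-)& st & 27h+6h^3 & 1\\
(12,-)& t^2 & 81h^2-18h^4 & 1\\
(11,+)& g_1=\frac{22\kappa}{3^6} &
 \frac{11\kappa}{2}h+\big(\frac{3^7}{2}+\frac{11\kappa}{9}\big)h^3 &
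 \frac{11\kappa}{54}-\frac12\\
(12,+)& g_0=\frac{\kappa}{3^6},\ g_2=\frac{136\kappa}{3^7} &
 \frac{\kappa}{4}+35\kappa h^2+\big(\frac{3^8}{2}-\frac{275\kappa}{36}\big)h^4 &
 \frac{71\kappa}{162}-3\\
(13,+)& g_1=\frac{13\kappa}{3^7},\ g_3=\frac{5668\kappa}{3^{10}} &
 \frac{13\kappa}{4}h+169\kappa h^3 &
 \frac{13\kappa}{324}+\frac{17}{2}
\end{array}
\end{equation}
In the last row the condition $g_1+g_3=2$ forces $\kappa=2\cdot3^{10}/6019>19$.

We test the candidates with Lemma \ref{cluster} for $v=u$. Since $X_4u=6\kappa\vac$, we
now have
\begin{equation}\label{lambda}
\lambda(h)=\kappa\nu\,\frac{(h-1)^{N-6}}{(h+1)^4}+6\kappa\alpha\,\frac{(h+1)^{N-4}}{(h-1)^6}.
\end{equation}
The next two lemmas give the $S^{(j)}$ and $B$.

\begin{lem}\label{S}
For $\phi\in E_N^\ep$ and $v=u$ we have, modulo $h^2$,
\begin{align*}
S^{(4)}&=\tfrac{\kappa+4}{8}\gamma, &
S^{(2)}&=\tfrac{\kappa-2}{16}\gamma''+(10-N)\gamma+2h\gamma',\\
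S^{(3)}&=\tfrac{\kappa+1}{8}\gamma', &
S^{(1)}&=\tfrac{\kappa-9}{48}\gamma'''+(11-N)\gamma'+2h\gamma''.
\end{align*}
\end{lem}

\begin{proof}
From $[Y_n,X_{-2}]=(n+2)L_{n-2}+\kappa\delta_{n,2}$ we get
\[
Y_2u=(2\kappa+8)X,\quad Y_1u=3\partial X,\quad Y_0u=4L_{-2}X,\quad
Y_{-1}u=2L_{-3}X+\tfrac16\partial^3X .
\]
So the singular part of $Y(y)u(-y)\vac=e^{-y\partial}Y(2y)u$ is
\[
\frac{\kappa+4}{8y^4}X-\frac{\kappa+1}{8y^3}\partial X
+\frac1{y^2}\Big(\frac{\kappa-2}{16}\partial^2X+L_{-2}X\Big)
-\frac1y\Big(\frac{\kappa-9}{48}\partial^3X+L_{-2}\partial X\Big).
\]
In the function $\phi(X(h+x)X(h-x)a)$, replacing $a$ by $\partial a$ amounts to applying
$-\partial_h$. Since $\phi\circ L_{-2}=0$ and
$[X(z),L_{-2}]=(2z^{-2}-z^{-1}\partial_z)X(z)$, replacing $a$ by $L_{-2}a$ amounts to
applying
\[
\frac{4(x^2+h^2)}{(x^2-h^2)^2}+\frac{h\partial_h-x\partial_x}{x^2-h^2}.
\]
On a function of degree $m$, at $x=1$ and modulo $h^2$, this is $4-m+2h\partial_h$.
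Here $m=N-6$ for $a=X$, and $m=N-7$ for $a=\partial X$.
\end{proof}

\begin{lem}\label{B}
Let $\phi\in E_N^\ep$, and assume that $D=0$ for $v=Y$. Put $n=N-4$ and
$P(z,w)=G(0,-z,-w)$. Then
\[
\langle u(0)Y(z)Y(w)\rangle=
\Big(\ep\,\partial_z\partial_w-\frac{\partial_z-\partial_w}{z-w}+\frac{2}{(z-w)^2}\Big)P
+(-1)^N\alpha(\kappa e+\rho),
\]
where
\begin{align*}
e&=\Big(\frac{z^n}{w^4}+\sum_{i=0}^3(-1)^i\binom ni\frac{(z+w)^{n-i}}{w^{4-i}}\Big)
   +(z\leftrightarrow w),\\
\rho&=\frac{8(z+w)^N}{(zw)^4}-\frac{7N(z+w)^{N-2}}{(zw)^3}
   +\frac{2N(N-2)(z+w)^{N-4}}{(zw)^2}.
\end{align*}
\end{lem}

\begin{proof}
Let $\Phi(\tau)=\langle X(\tau)X(0)Y(z+\tau)Y(w)\rangle$. By \eqref{infinity},
\[
\Phi(\infty)=(-1)^N\kappa\alpha\,(z^nw^{-4}+w^nz^{-4}).
\]
This is the sum of the residues of $\Phi(\tau)/\tau$ at $\tau=0,\ w-z,\ w,\ -z$, which
we read off from \eqref{ope}. The first two are
\[
\langle u(0)Y(z)Y(w)\rangle-\ep\,\partial_z\partial_wP
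\qquad\text{and}\qquad
\Big(\frac{\partial_z-\partial_w}{z-w}-\frac{2}{(z-w)^2}\Big)P;
\]
for the second, note that $G(\tau,0,w)=P(w-\tau,w)$.

As $\phi$ vanishes on $M$, a correlation function containing $L(w)$ tends to $0$ when
$w\to\infty$ with the other points fixed. It is thus the sum of its principal parts,
which gives
\[
\langle L(w)X(0)Y(z+w)\rangle=(-1)^N\alpha\,\Omega,\qquad
\Omega=\frac{2(z+w)^{N-2}}{(zw)^2}-\frac{N(z+w)^{N-4}}{zw}.
\]
The residue at $\tau=w$ is therefore
\[
(-1)^N\alpha\left(\frac\kappa6\,\partial_w^3\frac{(z+w)^n}{w}
+\Big(\frac{\partial_z+\partial_w}{w}-\frac{2}{w^2}\Big)\Omega\right),
\]
and the one at $\tau=-z$ is obtained from it by exchanging $z$ and $w$. The two terms
containing $\Omega$ add up to $-(-1)^N\alpha\rho$, and the formula follows.
\end{proof}

We have $B(h)=\langle u(0)Y(1+h)Y(2)\rangle$ and $P(z,w)=(w/2)^{N-6}\gamma(2z/w-1)$.
At $(z,w)=(1+h,2)$ the term containing $P$ in Lemma \ref{B} is thus
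\[
\frac\ep2\big((N-7)\gamma'-(1+h)\gamma''\big)
+\frac{(3+h)\gamma'-(N-6)\gamma}{2(1-h)}+\frac{2\gamma}{(1-h)^2}.
\]
Evaluating $e$ and $\rho$ at the same point, we find
\begin{equation}\label{Bvalues}
\begin{aligned}
N=11:\quad B_0&=\big(2\ep+\tfrac32\big)\gamma_1
   +\alpha\big(\tfrac{9303}{8}\kappa-\tfrac{59049}{8}\big),\\
N=12:\quad B_0&=-\gamma_0-\ep\gamma_2+\alpha\big(39366-\tfrac{58823}{8}\kappa\big),\\
B_1&=\gamma_0+(4\ep+3)\gamma_2+\alpha\big(\tfrac{111537}{2}-12323\kappa\big).
\end{aligned}
\end{equation}

Now insert \eqref{lambda} and Lemma \ref{S} into \eqref{master}. We take $i=d$ for
$(N,k)=(11,0)$, $(12,0)$ and $(12,1)$. For $(N,k)=(13,0)$ we add the equations with
$i=2$ and $i=3$, so that $B_0$ cancels. This gives four relations:
\begin{align}
N=11:&& B_0&=\tfrac{\kappa+1}{2}\gamma_1+\tfrac{\kappa-9}{4}\gamma_3
   +\kappa(\nu-6\alpha),\label{R11}\\
N=12:&& -B_0&=\tfrac{3\kappa-4}{4}\gamma_0+\tfrac{\kappa-2}{4}\gamma_2
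   -\tfrac\kappa2(\nu+6\alpha),\label{R12a}\\
&& B_1&=(\kappa+5)\gamma_2+(\kappa-9)\gamma_4+\kappa(10\nu-84\alpha),\label{R12b}\\
N=13:&& 0&=4(\kappa-3)\gamma_1+(\kappa-9)\gamma_3+\kappa(\nu-6\alpha).\label{R13}
\end{align}
By \eqref{Bvalues}, they are conditions on $G$ alone.

\begin{prop}\label{five}
For every $c$ we have $Z_{12}=Z_{13}=0$. The candidate $(11,-)$ satisfies \eqref{R11} if
and only if $c=-\frac9{16}$, and the candidate $(11,+)$ does so if and only if
$c=\frac{9}{352}\big(3661\pm\sqrt{12376489}\big)$.
\end{prop}

\begin{proof}
We substitute the rows of \eqref{table}. For $(11,-)$, relation \eqref{R11} becomes
$32\kappa+27=0$. For $(11,+)$ it becomes
\[
\tfrac{88}{27}\kappa^2-\tfrac{3661}{4}\kappa+\tfrac{19683}{4}=0,
\qquad\text{that is,}\qquad 176c^2-32949c+118098=0 .
\]
These equations have the stated roots.

For $(12,-)$, relations \eqref{R12a} and \eqref{R12b} become $79\kappa+162=0$ and
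$73\kappa+648=0$, which are incompatible. For $(12,+)$ they become
\[
\tfrac{11299}{1296}\kappa^2-\tfrac{59259}{8}\kappa+39366=0,\qquad
\tfrac{10285}{324}\kappa^2+15488\kappa-85293=0 .
\]
Modulo $11$ the first polynomial still has degree $2$ and the second is a nonzero
constant. So their resultant is nonzero, and they have no common root.

For $(13,+)$ we have $\kappa>19$, and all three terms on the right of \eqref{R13} are
positive.
\end{proof}

\section{The orbifold $\left(\V_c^{\otimes 3}\right)^{\ZZ_3}$}

It remains to show that for $N\leq11$ there are no conditions on $G$ besides \eqref{d2}
and \eqref{R11}. Put $W_i=X_{-i-2}Y$ for $i\geq0$, and $J=X_{-2}u$. Let $Q$ be the span
of $L$, the $W_i$ and all their derivatives. Equivalently, $Q$ is spanned by the
$L_{-n}\vac$ and $X_{-m}Y_{-n}\vac$ with $m,n\geq2$, so it is stable under $\theta$.
For $\phi\in E_N$, $a,b\in A$ and $k\geq1$, skew-symmetry and the Leibniz rule give
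\begin{equation}\label{rules}
\begin{gathered}
\phi(a_{(-k)}b)=(-1)^{k-1}\phi(b_{(-k)}a),\qquad \phi(L_{(-k)}b)=0,\\
\phi((\partial a)_{(-k)}b)=-\phi(a_{(-k)}\partial b)=k\,\phi(a_{(-k-1)}b).
\end{gathered}
\end{equation}

\begin{lem}\label{enough}
Let $N\leq 11$. If $\phi\in E_N$ vanishes on $a_{(-k)}b$ for all $k\geq1$, $a\in Q$ and
$b\in Q+\CC J+\CC\theta J$, then $\phi\in Z_N$.
\end{lem}

\begin{proof}
We show that $\phi(a_{(-k)}b)=0$ for all $k\geq 1$ and all homogeneous $a,b\in A_+$, by
induction on $\wt a+\wt b$. This sum may be assumed to be at most $N$.

Suppose that $a=L_{-n}a'$. For $n=1$ we use \eqref{rules}. For $n\geq2$ the iterate
formula expresses $a_{(-k)}b$, modulo $M$, through the vectors
$a'_{(1-n-k-j)}L_{j-1}b$ with $j\geq0$. Each of them is zero, a derivative, or covered by
the induction hypothesis. This settles the case $a\in M$, and by skew-symmetry the case
$b\in M$.

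As $A_2,A_3\subset M$, we may now assume that $a$ and $b$ have weights between $4$ and
$7$. By \eqref{gr}, in these weights $A/M$ is spanned by $W_0,\dots,W_3$, $J$ and
$\theta J$. Since $a$ and $b$ cannot both have weight $6$, one of them may be taken in
$Q$, and the hypothesis applies.
\end{proof}

\begin{prop}\label{exist}
Let $4\leq N\leq11$ and $G\in\G_N^\ep$. Assume \eqref{d2} if $N\geq10$, and also
\eqref{R11} if $N=11$. Then $G$ is the three-point function of a form in $Z_N^\ep$.
\end{prop}

\begin{proof}
By \eqref{maps}, $G$ comes from some $\phi\in E_N^\ep$. We correct $\phi$ twice by means
of Lemma \ref{pbw}(b), without changing its two- and three-point functions.

First take $v=Y$. The singular coefficients of $a^+$ and $b^+$ are multiples of $L$ and
$\partial L$. So by \eqref{rules},
\[
D=\sum_{i,j,m\geq0}(h+p)^i(h-p)^j(2y)^m\,\phi\big((W_i)_{(-m-1)}W_j\big),
\]
a homogeneous polynomial of degree $N-8\leq3$ (zero if $N<8$). If $d$ is odd, then
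$\lambda_k=0$ and $F_k=0$, because $F$ is even in $y$; hence $D_k=0$. For $d=0$ condition
\eqref{master} is empty, and for $d=2$ it is \eqref{d2}. By Lemma \ref{cluster} we can
therefore make $D$ vanish by adding to $F$ a polynomial in $h,x^2,y^2$. Lemma
\ref{pbw}(b) with $(i,j)=(2,2)$ allows this. By \eqref{rules}, $\phi$ now vanishes on all
$Q_{(-m)}Q$, $m\geq 1$. Since $\theta Q=Q$, so does its component in $E_N^\ep$, and we
replace $\phi$ by that component. If $N\leq9$ we are done, by Lemma \ref{enough}.

If $N=10$ or $11$, take $v=u$. The singular coefficients of $b^+$ lie in $Q$, so
\[
D=\sum_{i,j,m\geq0}(h+p)^i(h-p)^j(2y)^m\,\phi\big((W_i)_{(-m-1)}X_{-j-2}u\big).
\]
Apply Lemma \ref{cluster} with $k=0$ and $d=N-10$. The polynomial $q$ is a constant.
Condition \eqref{master} is empty for $N=10$, and for $N=11$ it is \eqref{R11}, since
Lemma \ref{B} now applies. Let $\psi$ be the form given by Lemma \ref{pbw}(b) for
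$(i,j)=(4,1)$, with $\Pi=1$ if $N=10$ and $\Pi=z_1+\dots+z_4-4w_1$ if $N=11$. Adding
$\psi+\ep(-1)^N\psi\circ\theta$ to $\phi$ changes $F$ by $1$, respectively by $2h-6y$,
and so changes $q$ by a nonzero constant. After adding a suitable multiple we have
$D_0=0$.

For $N=10$ this says that $\phi((W_0)_{(-1)}J)=0$. For $N=11$ it says that
\[
\phi\big((W_0)_{(-2)}J\big)=0,\qquad
\phi\big((W_1)_{(-1)}J\big)=\phi\big((W_0)_{(-1)}X_{-3}u\big).
\]
As $3X_{-3}u\in\partial J+Q$, the last expression is zero by \eqref{rules} and the first
equation. In both cases $\phi$ vanishes on all $Q_{(-m)}J$, hence also on all
$Q_{(-m)}\theta J$, and Lemma \ref{enough} completes the proof.
\end{proof}

\begin{thm}\label{main}
Let $c\in\CC$. If $c$ is not one of the three numbers \eqref{special}, then
$(\V_c^{\otimes 3})^{\ZZ_3}$ has type $(2,4,5,6^3,7,8^3,9^3,10^2)$. If $c$ is one of
them, the type is $(2,4,5,6^3,7,8^3,9^3,10^2,11)$.
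\end{thm}

\begin{proof}
By Corollary \ref{bound} and Proposition \ref{five}, $Z_N=0$ for $N\geq12$. For
$N\leq11$, \eqref{maps} and Proposition \ref{exist} identify $Z_N^\ep$ with the subspace
of $\G_N^\ep$ cut out by \eqref{d2} if $N\geq 10$, and by \eqref{R11} if $N=11$. Counting
monomials in $s$ and $t$ gives
\[
\begin{array}{c|ccccccc}
N&4&5&6&7&8&9&10\\ \hline
\dim\G_N^+&1&1&2&1&2&2&2\\
\dim\G_N^-&0&0&1&0&1&1&1
\end{array}
\]
Hence $\dim Z_N=1,1,3,1,3,3$ for $N=4,\dots,9$. For $N=10$, equation \eqref{d2} is
trivial if $\ep=-1$. If $\ep=1$ it reads $243g_0=\kappa(g_0+g_2)$, which is a nontrivial
condition for every $\kappa$. So $\dim Z_{10}=2$. Finally, by Proposition \ref{five},
$\dim Z_{11}=1$ at the three distinct values \eqref{special}, and $Z_{11}=0$ otherwise.
\end{proof}

\begin{cor}\label{primary}
For all but finitely many $c$, the generators other than $L$ can be chosen primary, so
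that $(\V_c^{\otimes 3})^{\ZZ_3}$ is a $W$-algebra of type $(2,4,5,6^3,7,8^3,9^3,10^2)$.
\end{cor}

\begin{proof}
Let $4\leq N\leq 10$ and $T=(L_1,L_2)\colon A_N\to A_{N-1}\oplus A_{N-2}$. The kernel of
$T$ consists of the primary vectors. For real $c>1$, the space $\V_c$ has a positive
definite Hermitian form for which $L_{-n}$ is adjoint to $L_n$ \cite{KR}. Hence so does
$A$, and $A_N=M_N\oplus\ker T$. This decomposition means that $T$ and $T|_{M_N}$ both have
rank $\dim M_N$. In PBW bases, $M_N$ does not depend on $c$ and the matrix of $T$ is
polynomial in $c$. So the decomposition holds for all but finitely many $c$. As
$M_N\subset C_1$, each generator can then be replaced by its component in $\ker T$.
\end{proof}

\begin{rem}
The exceptions in Corollary \ref{primary} are not limited to \eqref{special}, which is why
primarity is not part of our definition of type (the convention of \cite{MPS2} is the
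same). Indeed, the kernel of $L_1$ on $A_4$ is spanned by
$L_{-2}L-\frac3{10}\partial^2L$ and $W_0-\frac3{10}\partial^2L$, and $L_2$ maps these
vectors to $(3c+\frac{22}5)L$ and $\frac{22}5L$. So for $c=-\frac{22}{15}$ every primary
vector of weight $4$ lies in $C_1$.
\end{rem}

\end{document}
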